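# Heterogeneous condensation on any number of types of centers in dynamic conditions: uniform error bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

A vapor containing several sorts of heterogeneous centers is made metastable by a smooth external source. Kurasov's recurrent procedure for this problem is replaced by one Abel equation with an explicit switching rule, followed by one local system near the maximum of the supersaturation. We prove that this gives the number of droplets on every sort with relative error $O(\Gamma^{-1/5}\ln\Gamma)$, where $\Gamma$ is the steepness of the nucleation rate. The bound is uniform in the number of sorts, their concentrations and their activities. For bounded total concentration a closed formula has error $O(\Gamma^{-1/2}\ln^3\Gamma)$, and $O(\Gamma^{-1})$ if no sort is activated near the maximum. The earlier rule for placing monodisperse peaks leaves an error that does not vanish as $\Gamma\to\infty$.

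## 1. Introduction

This paper continues Kurasov's study [1] of condensation on several sorts of centers in dynamic conditions. In [1] the sorts are treated one after another, and each exhausted sort is replaced by a monodisperse peak. The peaks define an external supersaturation, which obeys an equation of Abel's type. The last sorts are described by a semiempirical steepest descent method. The monodisperse peaks, the external supersaturation and the local polynomial source used below all come from [1]. That work gives no bound for the error of the whole procedure.

A continuous set of activities is considered in [2], and the general theory is reviewed in [3]. For homogeneous nucleation, existence, uniqueness and alternating iterations are treated in [4], and an approximate universal spectrum for diffusion growth is given in [5]. In cloud physics, activation at sharp thresholds goes back to Twomey [6]. Barahona and Nenes [7] parameterize the competition of many kinds of ice nuclei and test the result numerically. We know of no earlier reduction of the problem with several sorts whose error is proved to vanish for high barriers.

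The physical assumptions are those of [1]:

- the system is spatially uniform and thermal effects are neglected;
- the barriers are high and the nucleation rates are quasistationary;
- only supercritical droplets consume vapor;
- the droplets grow in the free-molecular regime.

Accuracy is measured by the relative error in the number of droplets on each sort. This is a demanding test, because an error of order $1/\Gamma$ in the maximum supersaturation changes the number on an unexhausted sort by a finite factor. The results are as follows.

- Theorem 1 gives a procedure whose error tends to zero uniformly. It needs no hierarchy of amplitudes, and it includes the cross influence of exhaustion.
- Theorem 2 gives a closed formula for bounded total concentration.
- Theorems 3 and 4 bound the error of an approximate solution by its defect in the vapor balance. They are the main tools.
- Section 5.4 shows that the half-exhaustion rule of [1, 2] is not asymptotically exact. In a simple case it overestimates the droplet number by 23%.

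We write $\zeta$ for the supersaturation, $\Phi(t)$ for its value in the absence of droplets, and $\eta_i>0$ for the total concentration of centers of sort $i$. There are finitely many sorts. Units are chosen so that the linear size of a droplet grows at the rate $\zeta$, and a unit concentration of droplets of size $\rho$ lowers $\zeta$ by $\rho^3$. The main variable is $z=\int_0^t\zeta\,dt$. Dots denote time derivatives, and $x_+=\max(x,0)$.

## 2. The equations of condensation

A free center of sort $i$ produces a droplet at the rate $\zeta f_i(\zeta)$ per unit time. For a positive continuous function $y(z)$ put

$$
t[y]=\int_0^z\frac{dx}{y},\qquad H_i[y]=\int_0^z f_i(y)\,dx,\qquad N_i[y]=\eta_i\bigl(1-e^{-H_i[y]}\bigr),
$$

$$
G_i[y]=\int_0^z(z-x)^3\,dN_i[y]=3\int_0^z(z-x)^2N_i[y]\,dx. \tag{1}
$$

Let $N$ and $G$ be the sums over all sorts. The vapor balance is

$$
\zeta=\mathcal T\zeta,\qquad \mathcal Ty=\Phi(t[y])-G[y]. \tag{2}
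$$

This is the system of [1] before the exponents are linearized. For the exact solution we omit the argument $[\zeta]$.

Put $\varepsilon=1/\Gamma$ and $\gamma_i=d\ln f_i/d\zeta$. We fix $K>2$ and assume the following.

- **(A)** $\Phi\in C^4[0,\infty)$, $\Phi(0)=1$, $\dot\Phi\ge1/K$ and $\ddot\Phi\le0$. The derivatives of orders one to four are bounded by $K$.
- **(B)** Each $f_i$ is positive, increasing and $C^2$, and $f_i/\zeta^2$ is nondecreasing on $(0,1]$. On each interval $[1/2,B]$ we have $\Gamma/K_B\le\gamma_i\le K_B\Gamma$ and $|d\gamma_i/d\zeta|\le K_B\Gamma$.
- **(C)** $f_i(2)\le1$ for all $i$, $\ \sum_i\eta_if_i(2)\le1$, and $\sum_i\eta_i\min(1,f_i(K))\ge1/K$.

Condition (B) covers the capillary form $f_i=a_i\exp(-\Gamma b_i/\ln^2(1+\zeta))$, with $b_i$ in a fixed compact subset of $(0,\infty)$. Condition (C) says that the initial state is metastable and that condensation begins at a bounded supersaturation. It puts no upper bound on the concentrations and requires no separation of the activities.

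Below, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $K$ and the $K_B$. The parameter $\Gamma$ is larger than a constant of the same kind. We often use the fact that multiplying $H$ by a factor $a\ge1$ multiplies $1-e^{-H}$ by at most $a$.

Differentiating (2) in $z$ gives

$$
\zeta'=\frac{\dot\Phi}{\zeta}-G',\qquad -\zeta''=G''+\frac{\dot\Phi\,\zeta'-\ddot\Phi}{\zeta^2},\qquad G'''=6N. \tag{3}
$$

Thus (2) is a finite system of ordinary differential equations. The term $\dot\Phi/\zeta$ keeps $\zeta$ positive and $N$ is bounded, so there is a unique global solution.

**Lemma 1.** *Let $\zeta=\Phi(t[\zeta])-G$, where $G=3\int_0^z(z-x)^2N\,dx$ and $N\ge0$ is any nondecreasing function. Suppose that $\zeta'>0$ on $[0,\bar z)$, and that $N\ge c$ wherever $\zeta\ge K+1$ on this interval. Then $\bar z\le C$, $\zeta(\bar z)\le C$, and on $[0,\bar z]$*

$$
\zeta'+G''\ge c,\qquad -\zeta''\asymp1+G'',\qquad \zeta'(z)\ge3N(z)(\bar z-z)^2. \tag{4}
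$$

*Proof.* On this interval $\zeta\ge1$, $\zeta'\le K$ and $\zeta''\le-G''$. Integrating the last inequality gives the third estimate in (4). So the rise lasts a bounded length after the level $K+1$, and $\zeta\le C$.

Concavity now gives $\zeta'\le C/z$. Since $\zeta'+G'=\dot\Phi/\zeta\ge c$, we have $G'\ge c$ at some fixed point, if the rise lasts that long. Beyond that point $G'\ge cz$ by convexity. But $G'\le K$ during the rise, so $\bar z\le C$. Finally, $G'\le zG''$ gives the first estimate in (4), and (3) gives the second. ∎

**Lemma 2.** *The exact solution has a single stationary point $z_m\asymp1$, which is a maximum $\zeta_m\le C$. Put*

$$
\kappa=1+G''(z_m),\qquad \ell=(\varepsilon/\kappa)^{1/2},\qquad u=(z-z_m)/\ell .
$$

*Then*

$$
\zeta_m-\zeta\ge c\min(1,\varepsilon u^2)\quad(u\ge0),\qquad
f_i(\zeta)\le\frac{Cf_i(\zeta_m)}{(1+z)^2}\,e^{-c\Gamma(\zeta_m-\zeta)}, \tag{5}
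$$

$$
H_i(\infty)\ge c(\ell+\varepsilon)f_i(\zeta_m),\qquad N(\infty)\le C\varepsilon/\ell^3, \tag{6}
$$

$$
\zeta_m-\zeta(z_m-\ell)\ge c\varepsilon,\qquad \zeta_m-\zeta\le C\varepsilon(1+u)^3\quad(0\le u\le\ln\Gamma). \tag{7}
$$

*Proof.* Rising from $K$ to $K+1$ takes a length of at least $1/K$. By (C), $N\ge c$ after that, so Lemma 1 applies and the rise ends at some $z_m\le C$. At any stationary point $G'>0$, hence $G''>0$ and $\zeta''<0$. So there is only one such point. Until $\zeta$ reaches $2$ we have $N\le z$, which gives $z_m\ge c$.

By (4), $G''(z_m)\asymp\kappa$. After the maximum, $q=-\zeta'$ satisfies $q'\ge c\kappa-Cq$ as long as $\zeta\ge1/2$. Two integrations over a length of at most one, and the monotonicity of $\zeta$, give the first bound in (5).

For $z\ge z_m$, convexity gives $G'\ge c(1+z)$, so $\zeta'\le K/\zeta-c(1+z)$. For a large constant $z_0$, the function $\zeta_m(1+z_0)/(1+z)$ is a supersolution on $z\ge z_0$. Hence $\zeta\le C/(1+z)$. By (B), $f_i(\zeta)\le C\zeta^2f_i(\zeta_m)e^{-c\Gamma(\zeta_m-\zeta)}$, which completes (5).

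Before the maximum, (4) gives $\zeta_m-\zeta\le C\varepsilon u^2$, and also $\zeta'\le K$. So $\zeta\ge\zeta_m-C\varepsilon$ on the interval of length $\ell+\varepsilon$ ending at $z_m-\ell$. Therefore

$$
H_i(z_m-\ell)\ge c(\ell+\varepsilon)f_i(\zeta_m).
$$

By (5), the rest of the integral $H_i(\infty)$ is at most $C(\ell+e^{-c\Gamma})f_i(\zeta_m)$. Thus $N(\infty)\le CN(z_m-\ell)$. Since $6\ell N(z_m-\ell)\le G''(z_m)\le\varepsilon/\ell^2$, we obtain (6).

It follows that $G'''\le C\kappa/\ell$. Hence $-\zeta''\ge c\kappa$ on $[z_m-c\ell,z_m]$, and $q'\le C\kappa(1+u)$ after the maximum as long as $\zeta\ge1/2$. Integration gives (7). ∎

## 3. External supersaturation

### 3.1 The switching rule

Let $\gamma_E=0.5772\ldots$ be Euler's constant. Define $\Omega(z)$ by

$$
\Omega=\Phi(t)-\sum_j\eta_j(z-z_j)_+^3,\qquad \frac{dz}{dt}=\Omega,\qquad z|_{t=0}=0. \tag{8}
$$

The sum is initially empty. Sort $j$ enters it at the first point $z_j$ where

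$$
h_j(z):=\frac{f_j(\Omega)}{\gamma_j(\Omega)\,\Omega'}=e^{-\gamma_E}. \tag{9}
$$

The points $z_j$ are thus found during a single integration of (8). Switching stops at a boundary point $z_b$, specified below. Let $M$ be the set of sorts with $z_j\le z_b$, and let $L$ be the set of the remaining sorts.

### 3.2 Arbitrary concentrations

Put $\delta=\Gamma^{-1/5}$ and $\hat N=\sum_i\eta_i\min(1,h_i)$. Let $z_b$ be the first point where

$$
\varepsilon|\Omega''|=\delta\,\Omega'^2\qquad\text{or}\qquad \varepsilon^2\hat N=\delta^2\,\Omega'^3. \tag{10}
$$

Write $\Omega_b=\Omega(z_b)$. Let $P$ be the quadratic Taylor polynomial of $\Psi(z)=\Phi(t[\Omega](z))$ at $z_b$, and put

$$
S=P-\sum_{j\in M}\eta_j(z-z_j)_+^3 .
$$

All sorts in $L$ are described by one local system:

$$
Y=S-g,\qquad g=3\int_{-\infty}^z(z-x)^2n\,dx,\qquad n=\sum_{j\in L}\eta_j\bigl(1-e^{-A_j}\bigr),
$$

$$
A_j=f_j(\Omega_b)\int_{-\infty}^z e^{\gamma_j(\Omega_b)(Y-\Omega_b)}\,dx. \tag{11}
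$$

**Theorem 1.** *Under (A)–(C) this procedure is well defined. With relative error at most $C\,\Gamma^{-1/5}\ln\Gamma$ for each sort,*

$$
N_j(\infty)\approx\eta_j\quad(j\in M),\qquad N_j(\infty)\approx\eta_j\bigl(1-e^{-A_j(\infty)}\bigr)\quad(j\in L).
$$

*The constant does not depend on the number of sorts, their concentrations or their activities.*

### 3.3 Bounded total concentration

In this case the local system is not needed. Instead of (10), define $z_b$ by

$$
\Omega'(z_b)=\lambda:=\Gamma^{-1/2}\ln\Gamma. \tag{12}
$$

Continue (8) without further switching to its maximum $\Omega_*=\Omega(z_*)$. For every sort put

$$
H_i^*=f_i(\Omega_*)\sqrt{\frac{2\pi}{\gamma_i(\Omega_*)\,|\Omega''(z_*)|}},\qquad N_i^*=\eta_i\bigl(1-e^{-H_i^*}\bigr). \tag{13}
$$

**Theorem 2.** *Assume (A)–(C) and $\sum_i\eta_i\le K$. Then $H_i(\infty)=H_i^*(1+O(r))$ and $N_i(\infty)=N_i^*(1+O(r))$ for all $i$, where*

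$$
r=\frac1\Gamma\Bigl(1+\sum_{j\in M}\frac{\eta_j}{\Omega'(z_j)}\Bigr)+\frac{\ln^3\Gamma}{\Gamma^{1/2}}\sum_{j\in L}N_j^*\ \le\ \frac{C\ln^3\Gamma}{\Gamma^{1/2}}. \tag{14}
$$

In particular, the error is $O(1/\Gamma)$ if no sort is activated near the maximum, in the sense that $\Omega'(z_j)\ge c$ on $M$ and $\sum_LN_j^*\le1/\Gamma$.

### 3.4 Existence of the boundary point

The following argument applies to both stopping rules. While $\Omega\le2$, condition (C) gives $h_j\le C\varepsilon$ and $\hat N\le C\varepsilon$. No switching or stopping occurs there, so $z_j,z_b\ge c$.

Suppose $\Omega$ reaches $K+1$ before the stop. At that point $h_j\ge e^{c\Gamma}f_j(K)$. The unswitched sorts satisfy $\sum\eta_jh_j\le C\Gamma^2$, by (10) or by the bound on the total concentration. Their contribution to the last sum in (C) is therefore exponentially small. So the switched sorts have total concentration at least $1/(2K)$.

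Lemma 1 thus applies to $\Omega$ up to the stop, with $N(z)=\sum_{z_j\le z}\eta_j$. In particular $|\Omega''|\ge c$ there. Hence either rule stops the switching at some $z_b\le C$, while $\Omega'$ is still positive.

## 4. Error of an approximate solution

The constants in the usual Gronwall estimate for (2) grow with $\Gamma$ and with the concentrations. During the rise we avoid it by comparing two curves at equal levels of supersaturation, in the spirit of the sliding method for comparison principles.

### 4.1 The rise

In this subsection functions are compared at equal times, and each trial function $y$ has its own size variable, with $dz/dt=y$. Let $t_m$ be the time of the exact maximum. The comparison uses only the concavity of $\Phi$ and the monotonicity of the rates, so $\Gamma$ need not be large.

**Theorem 3.** *Let $y$ be positive and continuous on $[0,T]$, with $|y-\mathcal Ty|\le\sigma$ for some $\sigma>0$. Let $t_1$ be the first time at which $\mathcal Ty\ge\zeta_m-\sigma$, or $T$ if there is none. Then $t_1\le t_m$ and*

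$$
|\mathcal Ty-\zeta|\le\sigma\quad\text{on }[0,t_1]. \tag{15}
$$

*If $\mathcal Ty$ has a stationary point, its value at the first one differs from $\zeta_m$ by at most $\sigma$.*

*Proof.* Consider two positive continuous functions $y_\pm$ and constants $\sigma_\pm\ge0$, not both zero, such that

$$
\zeta_-:=\mathcal Ty_--\sigma_-\le y_-,\qquad \zeta_+:=\mathcal Ty_++\sigma_+\ge y_+ .
$$

Suppose that $\dot\zeta_->0$ on $[0,T_-)$. We claim that, until $\zeta_+$ reaches the level $\zeta_-(T_-)$,

$$
t<T_-,\qquad \dot\zeta_+>0,\qquad \zeta_+>\zeta_- . \tag{16}
$$

There is nothing to prove if $\zeta_+(0)\ge\zeta_-(T_-)$. Otherwise define $\tau(t)$ by $\zeta_-(\tau(t))=\zeta_+(t)$. Then $\tau(0)>0$.

Let $\mu_k^\pm$ be the $k$-th moment of the droplet sizes generated by $y_\pm$. These moments satisfy

$$
\mu_0^\pm=N[y_\pm],\qquad \dot\mu_k^\pm=k\,y_\pm\mu_{k-1}^\pm,\qquad \dot\zeta_\pm=\dot\Phi-3y_\pm\mu_2^\pm .
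$$

By construction $y_-(\tau(t))\ge y_+(t)$. Suppose that $\dot\tau\ge1$ on $[0,t)$. Changing the variable in the time integral of $y_-f_i(y_-)$ gives $H_i[y_-](\tau(t))\ge H_i[y_+](t)$. Hence $\mu_0^-(\tau(t))\ge\mu_0^+(t)$. The same change of variable, made twice more, gives

$$
\mu_2^-(\tau(t))\ge\mu_2^-(\tau(0))+\mu_2^+(t)>\mu_2^+(t).
$$

Since $\tau(t)>t$ and $\dot\Phi$ is nonincreasing, we get $0<\dot\zeta_-(\tau(t))<\dot\zeta_+(t)$. This means $\dot\tau(t)>1$. The argument also applies at $t=0$. By continuity, $\dot\tau>1$ for as long as $\tau<T_-$, which proves (16).

First take $y_-=\zeta_-=\zeta$, $T_-=t_m$, $y_+=y$ and $\zeta_+=\mathcal Ty+\sigma$. By (16), $t_1\le t_m$. Also $\mathcal Ty$ has positive derivative until it reaches $\zeta_m-\sigma$, and $\zeta\le\mathcal Ty+\sigma$ on $[0,t_1]$.

Next take $y_-=y$, $\zeta_-=\mathcal Ty-\sigma$, $T_-=t_1$ and $y_+=\zeta_+=\zeta$. Then $\zeta\ge\zeta_-$ until $\zeta$ reaches $\zeta_-(t_1)$. The inequality persists up to $t_1$ because both curves are increasing. This proves (15).

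Finally, the first stationary value of $\mathcal Ty$ is at least $\zeta_m-\sigma$ by the first comparison. It is at most $\zeta_m+\sigma$ by the second, with $T_-$ taken at that stationary point. ∎

### 4.2 The numbers of droplets

**Theorem 4.** *Let $y(z)$ be positive, continuous and concave on $[0,Z]$, where $Z\le C$ and $y(Z)\le\max y-\varepsilon\ln^2\Gamma$. Suppose that*

$$
|y-\mathcal Ty|\le\varepsilon r,\qquad \Gamma^{-1}\le r\le\Gamma^{-1/6}.
$$

*Then $H_i(\infty)=H_i[y](Z)(1+O(r))$ and $N_i(\infty)=N_i[y](Z)(1+O(r))$ for every $i$.*

*Proof.* Apply Theorem 3 with $\sigma=\varepsilon r$. Up to $t_1$ we have $|y-\zeta|\le2\varepsilon r$ at equal times. Since $\zeta$ increases there and $y$ eventually falls by $\varepsilon\ln^2\Gamma$, we must have $t_1<T$. Thus $\zeta\ge\zeta_m-2\varepsilon r$ at $t_1$.

Up to $t_1$ the two size variables differ by $O(\varepsilon r)$, and $0\le\zeta'\le K$ on $[0,z_m]$. Let $z_1$ be the smaller of $z_m$ and the size variable of $y$ at $t_1$. Then, at equal values of $z$,

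$$
|y-\zeta|\le C\varepsilon r\ \text{ on }[0,z_1],\qquad \zeta(z_1)\ge\zeta_m-C\varepsilon r .
$$

By (7), $z_1\in[z_m-\ell,z_m]$.

Put $Z_1=\min(Z,\ z_m+\ell\ln^{3/4}\Gamma)$. By (7), $\zeta\ge3/4$ on $[0,Z_1]$. Define

$$
\Delta=G[y]-G,\qquad U(z)=r+\Gamma\sup_{[0,z]}|y-\zeta| .
$$

The two balances give

$$
y-\zeta=(y-\mathcal Ty)+\Phi(t[y])-\Phi(t[\zeta])-\Delta. \tag{17}
$$

As long as $U\le1$ we have $|H_i[y]-H_i|\le CUH_i$. Hence, by (6),

$$
|\Delta'''|\le CUN(\infty)\le CU\varepsilon/\ell^3. \tag{18}
$$

On $[z_1-\ell,z_1]$, equations (17) and (18) give $\Delta=O(\varepsilon r)$ and $\Delta'''=O(\varepsilon r/\ell^3)$. Taylor's formula then gives $\Delta'(z_1)=O(\varepsilon r/\ell)$ and $\Delta''(z_1)=O(\varepsilon r/\ell^2)$.

Integrate (18) three times from $z_1$ and substitute in (17). In the variable $x=(z-z_1)/\ell$ the result is

$$
U(x)\le Cr(1+x)^2+C\int_0^x\bigl[1+(x-\xi)^2\bigr]U(\xi)\,d\xi .
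$$

In the supremum norm with weight $e^{-ax}$, for a large constant $a$, the integral operator has norm below $1/2$. Thus $U\le Cre^{ax}$. This is $o(1)$ up to $Z_1$, so the condition $U\le1$ persists. With (5) and (6) we obtain

$$
|H_i[y](Z_1)-H_i(Z_1)|\le CrH_i(z_m)+Cr\ell f_i(\zeta_m)\int_0^\infty e^{au-cu^2}du\le CrH_i(\infty).
$$

It remains to bound the tails. If $Z_1<Z$, then $\zeta(Z_1)\le\zeta_m-c\varepsilon\ln^{3/2}\Gamma$ by (5). Since $|y-\zeta|\le\varepsilon$ up to $Z_1$, the function $y$ has also passed its maximum. If $Z_1=Z$, the assumed fall of $y$ forces $\zeta$ to have passed its maximum and to satisfy the same bound.

In both cases, the remaining parts of $H_i(\infty)$ and $H_i[y](Z)$ are at most $Cf_i(\zeta_m)\exp(-c\ln^{3/2}\Gamma)$ by (5). By (6) this is $O(r)H_i(\infty)$. ∎

## 5. Accuracy of the method

By Theorem 4, it is enough to estimate the defect in the vapor balance.

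### 5.1 The monodisperse approximation

An exponentially growing rate produces a double exponential distribution of activation times, whose mean contains Euler's constant. This is classical; see [8] for freezing and [9] for escape from a well. Rule (9) puts each peak at this mean, which cancels the leading error in the consumed vapor.

**Lemma 3.** *Let $s>0$ be small and $z_j/w_j\ge c/s$. Define $\chi$ by*

$$
w_jf_j\bigl(y(z_j+w_jv)\bigr)=\exp\bigl(v-\gamma_E+\chi(v)\bigr).
$$

*Suppose that, wherever $y$ is defined,*

$$
v+\chi\le cv,\quad |\chi|\le Cs(1+v^4)\quad(v\le0),\qquad |\chi|\le Cse^{Cv}\quad\bigl(0\le v\le c\ln\tfrac1s\bigr). \tag{19}
$$

*Then, with $R=(z-z_j)_+/w_j$,*

$$
\bigl|G_j[y]-\eta_j(z-z_j)_+^3\bigr|\le C\eta_jw_j^3\bigl(1+R+sR^2+R^3e^{-s^{-c}}\bigr). \tag{20}
$$

*Proof.* Put $F(v)=N_j[y]/\eta_j$, extended by zero to $z<0$, and $F_0(v)=1-\exp(-e^{v-\gamma_E})$. For $v\le0$, integrating (19) gives $|F-F_0|\le Cse^{cv}$. The part cut off at $z=0$ obeys the same bound because $z_j/w_j\ge c/s$.

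Choose $c_0$ so small that $|\chi|\le1/2$ for $0\le v\le c_0\ln(1/s)$. On this interval $H_j[y]\ge ce^v$, so $|F-F_0|\le Cs\exp(Cv-ce^v)$. Beyond it, both functions are within $e^{-s^{-c}}$ of $1$ by monotonicity. Replacing $F$ by $F_0$ in (1) therefore costs at most

$$
C\eta_jw_j^3\bigl(s+sR^2+R^3e^{-s^{-c}}\bigr).
$$

The distribution $F_0$ has finite moments. Its mean is $\gamma_E+\int_0^\infty e^{-\xi}\ln\xi\,d\xi=0$. Hence

$$
\int(x-v)_+^3\,dF_0(v)=x_+^3+O(1+x_+),
$$

which proves (20). ∎

We apply the lemma with

$$
p_j=\Omega'(z_j),\qquad w_j=\frac1{\gamma_j(\Omega(z_j))\,p_j}\asymp\frac\varepsilon{p_j}.
$$

By (9), $w_jf_j(\Omega(z_j))=e^{-\gamma_E}$. Condition (B) then gives

$$
|\chi|\le C\Gamma\,\bigl|y-\Omega(z_j)-p_jw_jv\bigr|+C\Gamma\bigl(y-\Omega(z_j)\bigr)^2. \tag{21}
$$

### 5.2 Proof of Theorem 1

**Scales.** Put $p=\Omega'(z_b)$, $w=\varepsilon/p$ and $u=(z-z_b)/w$. From now on $h_j$ and $\hat N$ are taken at $z_b$. Rule (10) says that

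$$
|\Omega''(z_b)|\le\delta\varepsilon/w^2,\qquad \hat N\le\delta^2\varepsilon/w^3, \tag{22}
$$

with equality in at least one place. Since $|\Omega''|\ge c$ and $\varepsilon=\delta^5$, we have $c\varepsilon\le w\le C\delta^3$.

For $j\in M$, the increase of $\Omega$ and the decrease of $\Omega'$ give $h_j\ge c$ and $w_j\le Cw$. Thus

$$
\hat N\asymp\sum_M\eta_j+\sum_L\eta_jh_j .
$$

By (4), $|\Omega''|\le C\delta\varepsilon/w^2$ on all of $[0,z_b]$. Moreover $\Psi''=(\ddot\Phi-\dot\Phi\,\Omega')/\Omega^2\le0$ and $\Psi'''=O(1+|\Omega''|)$. Hence $S$ is concave on the whole line, and

$$
|\Omega-S|\le C\varepsilon\delta^4|u|^3\quad(0\le z\le z_b),\qquad |S''|\le C\delta\varepsilon w^{-2}(1+u_+). \tag{23}
$$

**The local solution.** For any $g\ge0$ we have $Y\le S\le\Omega_b+\varepsilon u$. This gives $A_j\le h_j\exp(\gamma_j(\Omega_b)\varepsilon u)$, and so by (22)

$$
g\le C\varepsilon\delta^2e^{cu}\quad(u\le0),\qquad g\le C\varepsilon\delta^2e^{Cu}\quad(u\ge0). \tag{24}
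$$

The same estimate shows that (11) is a contraction, with constant $C\delta^2$, on bounded nonnegative continuous functions $g$ on $(-\infty,z_b]$. Beyond $z_b$ it is a system of ordinary differential equations with bounded $n$. So it has a unique solution, and $Y$ is concave.

For $-1\le u\le0$ we have $Y=\Omega_b+O(\varepsilon)$, whence $A_j(z_b)\ge ch_j$. For $z>z_b$ this gives $Y'''=-6(\sum_M\eta_j+n)\le-c\hat N$. Using the equality in (22) and writing $X=\delta u$, we obtain

$$
Y-\Omega_b\le\frac\varepsilon\delta\bigl(X-c\min(X^2,X^3)\bigr)\qquad(X\ge0).
$$

Let $Z>z_b$ be the point where $Y=\Omega_b-\varepsilon/\delta$. Then

$$
Z-z_b\le Cw/\delta\le C\delta^2,\qquad |Y-\Omega_b|+g\le C\varepsilon/\delta=C\delta^4\ \text{ on }[z_b,Z]. \tag{25}
$$

By (23) and (24), we also have $Z-z_b\ge cw\ln(1/\delta)$.

**The trial function.** Put $y=\Omega-g$ on $[0,z_b]$ and $y=Y$ on $[z_b,Z]$. This function is positive and concave, and its final fall exceeds $\varepsilon\ln^2\Gamma$. Let $\tilde\Psi$ equal $\Psi$ on the first interval and $P$ on the second. Then

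$$
y-\mathcal Ty=\bigl(\tilde\Psi-\Phi(t[y])\bigr)+\sum_M\bigl(G_j[y]-\eta_j(z-z_j)_+^3\bigr)+\Bigl(\sum_LG_j[y]-g\Bigr). \tag{26}
$$

**The first term.** On $[0,z_b]$ it is $O(\varepsilon\delta^2)$ by (24). For $x=z-z_b\ge0$, estimate (25) gives $x^2=O(\delta^4)$, $px=O(\delta^4)$ and $y-\Omega_b=O(\delta^4)$. So the derivatives of $P$ and of $\Phi(t[y])$ both equal

$$
\dot\Phi_b/\Omega_b+\ddot\Phi_b\,x/\Omega_b^2+O(\delta^4),
$$

where the derivatives of $\Phi$ are taken at $t[\Omega](z_b)$. Integrating over a length $O(\delta^2)$ shows that the first term is $O(\delta^6)=O(\varepsilon\delta)$.

**The second term.** We check (19) with $s=\delta$ for $j\in M$. For $v\le0$ we have $y\le\Omega\le\Omega(z_j)+p_jw_jv$, which gives $v+\chi\le cv$. The bound on $\Omega''$ and (24) show that $y$ differs from this tangent by $O(\varepsilon\delta(1+v^2))$.

For $v\ge0$ we have $u\le Cv$, so by (23) and (24) the difference is $O(\varepsilon\delta e^{Cv})$. Now (21) gives (19). It also gives $H_j[y](Z)\ge\delta^{-c}$.

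Put $d_j=z_b-z_j+w/\delta$. Then $Z-z_j\le Cd_j$ and $c/\delta\le d_j/w_j\le C\Gamma$. By Lemma 3, sort $j$ contributes at most

$$
C\delta\,\eta_jw_jd_j^2\le C\varepsilon\delta\,\eta_jd_j^2/p_j .
$$

To sum over the sorts, combine the last estimate in (4) with $\hat N(w/\delta)^2\le p$. For every $k\in M$ this gives

$$
d_k^2\sum_{z_j\le z_k}\eta_j\le Cp_k. \tag{27}
$$

Group the sorts according to the dyadic interval containing $d_j$. There are $O(\ln\Gamma)$ groups. If $k$ is the last sort switched in a group, all members of the group have $d_j\le2d_k$ and $p_j\ge p_k$. By (27), the sum of $\eta_jd_j^2/p_j$ over the group is at most $C$. The second term is therefore $O(\varepsilon\delta\ln\Gamma)$, whatever the number of sorts.

**The third term.** For $j\in L$, the logarithms of the integrands of $H_j[y]$ and $A_j$ differ by at most

$$
C\Gamma|y-Y|+C\Gamma(y-\Omega_b)^2 .
$$

For $u\le0$ we have $|y-\Omega_b|\le C\varepsilon(1+u^2)$, so by (23) this is $O(\delta^4(1+u^4))$. Both integrands are at most $f_j(\Omega_b)e^{cu}$ there. The range $z<0$, which is absent from $H_j[y]$, lies in $u\le-c\delta^{-3}$. On $[z_b,Z]$ the logarithms differ by $O(\delta^3)$ by (25). Since $A_j(z_b)\ge ch_j$, we obtain

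$$
|H_j[y]-A_j|\le C\delta^3h_je^{cu}\quad(u\le0),\qquad |H_j[y]-A_j|\le C\delta^3A_j\quad(z_b\le z\le Z). \tag{28}
$$

So the third term is at most

$$
C\delta^3\bigl(\hat Nw(w/\delta)^2+g(Z)\bigr)=O(\varepsilon\delta^2).
$$

**Conclusion.** Theorem 4 applies with $r=C\delta\ln\Gamma$. For $j\in M$, the bound $H_j[y](Z)\ge\delta^{-c}$ gives the claim. For $j\in L$, (28) replaces $H_j[y](Z)$ by $A_j(Z)$. Finally, concavity and (25) give $Y'\le-c\varepsilon/w$ beyond $Z$. Hence $A_j(\infty)-A_j(Z)\le Ch_je^{-c/\delta}$, which is negligible compared with $A_j(Z)\ge ch_j$. ∎

### 5.3 Proof of Theorem 2

By (4) and (12), the second derivative of the sum in (8) is at least $c$ at $z_b$. The total concentration is bounded, so (3) and (4) give $z_*-z_b\asymp\lambda$ and $-\Omega''\asymp1$ on $[0,z_*+c]$. Take $y=\Omega$ and $Z=z_*+C_0\lambda$, with $C_0$ so large that the final fall exceeds $\varepsilon\ln^2\Gamma$.

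On $[z_b,Z]$ the function $\Omega$ has four bounded derivatives. With $x=z-z_*$,

$$
\ln f_i(\Omega)=\ln f_i(\Omega_*)-\tfrac12\gamma_i(\Omega_*)|\Omega''(z_*)|x^2+\beta_ix^3+O(\Gamma x^4),\qquad \beta_i=O(\Gamma).
$$

On the symmetric interval $|x|\le c\lambda$, the first-order contribution of the cubic term integrates to zero. Outside this interval the integrand is at most $f_i(\Omega_*)e^{-c\ln^2\Gamma}$. Laplace's method therefore gives

$$
H_i[\Omega](Z)=H_i^*\bigl(1+O(\varepsilon)\bigr). \tag{29}
$$

The defect of $\Omega$ is

$$
\Omega-\mathcal T\Omega=\sum_M\bigl(G_j[\Omega]-\eta_j(z-z_j)_+^3\bigr)+\sum_LG_j[\Omega].
$$

For $j\in M$ we have $Z-z_j\asymp p_j$. Take $s=\varepsilon/p_j^2\le\ln^{-2}\Gamma$. Then $z_j/w_j\ge c/s$ and $R\le C/s$. Estimate (21) gives $|\chi|\le Csv^2$, and concavity gives the first condition in (19). By Lemma 3, this sort contributes at most

$$
C\eta_jw_j^3/s\le C\varepsilon^2\eta_j/p_j .
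$$

For $j\in L$, the inequality $\Omega'\ge\lambda$ on $[0,z_b]$ gives

$$
H_j[\Omega](z_b-d)\le e^{-c\Gamma\lambda d}H_j[\Omega](z_b),\qquad H_j[\Omega](z_b)\le Ch_j(z_b)\le C.
$$

Hence $N_j[\Omega](z_b-d)\le CN_j[\Omega](z_b)e^{-cd/\lambda}$. Together with $Z-z_b\le C\lambda$ and (29), this gives $G_j[\Omega]\le C\lambda^3N_j^*$ on $[0,Z]$.

The total defect is thus $O(\varepsilon r)$, with $r$ given by (14). Theorem 4 and (29) complete the proof. ∎

### 5.4 The position of a peak

In [1] the coordinate of a sort is measured from the moment when half of its droplets have appeared. Section 3 of [2] places the monodisperse peak at that moment explicitly. In our notation this means $h_j=\ln2$ in place of (9). We now compute the effect of this choice.

Take $\Phi=1+t$ and two sorts of fixed concentrations, with $1\in M$ and $2\in L$. Let the second sort be only weakly exhausted. This is the case in which [1] identifies $\zeta$ with $\Omega$.

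Write $\Omega_1=\Omega(z_1)$, so that $w_1=\Omega_1/\gamma_1(\Omega_1)$. The half-exhaustion rule moves $z_1$ by $bw_1+O(\varepsilon^2)$, where

$$
b=\gamma_E+\ln\ln2=0.2107\ldots
$$

For $z>z_1$, equation (8) reads $\Omega'=1/\Omega-3\eta_1(z-z_1)^2$. The derivative $V=\partial\Omega/\partial z_1$ satisfies

$$
V'=-V/\Omega^2+6\eta_1(z-z_1),\qquad V(z_1)=0 .
$$

At the maximum, $\partial\Omega_*/\partial z_1=V(z_*)$ and $3\eta_1(z_*-z_1)^2=1/\Omega_*$. Since $\Omega\ge1$, the number $\Lambda=\Omega_1V(z_*)$ obeys

$$
\frac{\Omega_1}{\Omega_*}\,e^{-(z_*-z_1)}\le\Lambda\le\frac{\Omega_1}{\Omega_*},\qquad \Omega_*-\Omega_1\le z_*-z_1\le(3\eta_1)^{-1/2}.
$$

The shift changes the curvature at the maximum only by $O(\varepsilon)$. So it multiplies $H_2^*$ by

$$
\exp\Bigl(b\Lambda\,\frac{\gamma_2(\Omega_*)}{\gamma_1(\Omega_1)}+O(\varepsilon)\Bigr). \tag{30}
$$

By Theorem 2 the unshifted value is asymptotically exact. Hence (30) is the asymptotic error factor of the half-exhaustion rule, and it stays away from $1$ as $\Gamma\to\infty$.

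For large $\eta_1$ the number $\Lambda$ is close to $1$. With equal sensitivities the factor then approaches $e^{\gamma_E}\ln2=1.23\ldots$. This error remains even if the Abel equation is solved exactly.

## 6. Concluding remarks

The repeated solution of integral equations in [1] can be replaced by three steps.

- Integrate (8) once, adding peaks by rule (9).
- If the total concentration is bounded, stop the switching by (12) and use (13).
- Otherwise stop by (10) and solve (11) once for all remaining sorts.

Sorts with equal or close activities need no separate treatment. Because the bounds are uniform in $\eta_i$, homogeneous nucleation can be included as a sort with very large $\eta_i$ and a prescribed product $\eta_if_i$.

We do not solve the local system (11) in closed form. Its expression for $g$ decreases when $g$ increases, so the iterations starting from $g=0$ bound the solution alternately from above and below, as in [4].

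The constants in Theorems 1, 2 and 4 have not been evaluated, and we do not claim that the exponent $1/5$ is optimal. At a given finite $\Gamma$, Theorem 3 bounds the error of the maximum supersaturation with constant one. All results concern the kinetic model (2), in which quasistationarity of the rates is an assumption.
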